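\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\Z{\mathcal{Z}}
\def\T{\mathrm{T}}
\def\End{\mathrm{End}}
\def\Id{\mathrm{id}}
\def\s{\mathrm{scal}}
\def\dv{\operatorname{div}}
\def\a{\alpha}
\def\b{\beta}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}
\newtheorem{ere}[epr]{Remark}

\title[A direct characterization of Wolf spaces]{A direct proof of the characterization of Wolf spaces by quaternionic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moroianu, Semmelmann and Weingart proved that a compact positive quaternion-K\"ahler manifold of non-negative quaternionic sectional curvature is a Wolf space. We give a short proof which uses only the Bianchi and Ricci identities and the divergence theorem to show that the curvature is parallel. It rests on the observation that the quaternionic sectional curvature is the sectional curvature of the $\mathfrak{sp}(n)$-part of the curvature tensor.
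\end{abstract}

\maketitle

\section{Introduction}

A theorem of A. Gray \cite{G} asserts that a compact K\"ahler manifold is locally symmetric as soon as its scalar curvature is constant and its sectional curvature is non-negative. In the form given by Macia, Semmelmann and Weingart \cite{MaSW}, the proof has two steps: a Weitzenb\"ock formula for the holomorphic sectional curvature, and an integration by parts in each tangent space, which gives the curvature term a sign. In this note we carry out the same two steps on a quaternion-K\"ahler manifold.

Let $(M^{4n},g)$, $n\ge2$, be a connected Riemannian manifold. It is \emph{quaternion-K\"ahler} if $\End(\T M)$ has a parallel subbundle $\E$ with local frames $J_1,J_2,J_3$ of anticommuting orthogonal almost complex structures such that $J_1J_2=J_3$. It is \emph{positive} if moreover $\s>0$. The compact simply connected symmetric examples were classified in \cite{W} and are called \emph{Wolf spaces}. Moroianu, Semmelmann and Weingart introduced the quaternionic sectional curvature $\kappa_\H$ (see Definition \ref{def}) and proved in \cite[Thm.~4.2]{MoSW} that \emph{a compact positive quaternion-K\"ahler manifold with $\kappa_\H\ge0$ is a Wolf space}. For this they extend Gray's theorem to the canonical connection of a nearly K\"ahler manifold, compute the torsion and curvature of this connection on the twistor space, and descend to $M$.

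Stronger statements have appeared since. Brendle and Semmelmann \cite{BS} showed that non-negative sectional curvature suffices. They determine the maximum of the holomorphic sectional curvatures by a second variation argument, and then apply a strict maximum principle for degenerate elliptic inequalities and Berger's classification of holonomy groups. Proofs of the LeBrun--Salamon conjecture, which removes the curvature hypothesis altogether, have been proposed in the recent preprints \cite{O,HLW,Y}; they go through the complex contact geometry of the twistor space. We neither use nor reprove these results. Our aim is an elementary proof of the theorem of \cite{MoSW}.

The idea is as follows. The curvature tensor $R$ is the sum of a parallel tensor and a tensor $W$ of hyperk\"ahler type. Since $\E$ acts trivially on $W$, the Ricci identity for $W$ involves only the part $P$ of $R$ which commutes with $\E$. The sectional curvature of $P$ turns out to be exactly $\kappa_\H$. Gray's argument can therefore be run on $M$ itself, with $W$ as the unknown and $P$ as the curvature, and no geometry of the twistor space is needed.

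The integration by parts we use is the one that proves the positivity of the Weitzenb\"ock term on symmetric tensors, cf.\ \cite[Prop.~6.6]{HMS} and \cite{BM}. The fact that only $\mathfrak{sp}(n)$ contributes to the Bochner formula for $W$ is also known, and has been used under hypotheses on the eigenvalues of the curvature operator \cite{PW,LP}. Our contribution is to combine these two ideas through the above interpretation of $\kappa_\H$.

Section 2 introduces $W$ and $P$, and Section 3 contains the only computation of the proof (Proposition \ref{formula}). In Section 4 we deduce the theorem (Theorem \ref{main}), as well as its converse.

\section{The curvature of quaternion-K\"ahler manifolds}

We write $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$, $R(X,Y,Z,U)=g(R_{X,Y}Z,U)$, and similarly for other $4$-tensors. We set $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. An endomorphism $A$ acts on $4$-tensors by
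$$
(A\cdot T)(X_1,\dots,X_4)=-\sum_{k=1}^4T(X_1,\dots,AX_k,\dots,X_4)\ .
$$
Throughout, $\{e_i\}$ is an orthonormal basis of $\T_pM$ and we sum over $i$. We denote by $B_p\subset\T_pM$ the unit ball, by $\Z_p$ the round $2$-sphere $\{I\in\E_p\,|\,I^2=-\Id\}$, and we put $J_0=\Id$.

An algebraic curvature tensor $T$ on $\T_pM$ is \emph{of hyperk\"ahler type} if every $T_{X,Y}$ commutes with $\E_p$. Equivalently, for all $I\in\Z_p$,
\begin{equation}\label{hk}
T(IX,Y,\cdot,\cdot)=-T(X,IY,\cdot,\cdot)\ ,\qquad T(\cdot,\cdot,IX,Y)=-T(\cdot,\cdot,X,IY)\ .
\end{equation}
These tensors form a parallel vector bundle $\K$. The fibre $\K_p$ is preserved by the action of every skew-symmetric endomorphism commuting with $\E_p$.

We use the classical description of the curvature due to Alekseevskii \cite{A} (see also \cite[Thm.~3.1]{S}): \emph{the metric $g$ is Einstein, and}
\begin{equation}\label{dec}
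R_{X,Y}=W_{X,Y}-\frac\nu4\sum_{\b=0}^3J_\b X\wedge J_\b Y-\frac\nu2\sum_{\a=1}^3g(J_\a X,Y)J_\a\ ,
\end{equation}
\emph{where $\nu=\frac{\s}{4n(n+2)}$ and $W$ is a section of $\K$.} The two sums do not depend on the frame of $\E$ and are parallel, so $\nabla W=\nabla R$. Hence $W$ satisfies the second Bianchi identity and, $g$ being Einstein, its contracted form
\begin{equation}\label{div}
(\nabla_{e_i}W)(e_i,\cdot,\cdot,\cdot)=0\ .
\end{equation}

We define the \emph{$\mathfrak{sp}(n)$-part} of the curvature by removing the last term of \eqref{dec}:
\begin{equation}\label{P}
P_{X,Y}:=R_{X,Y}+\frac\nu2\sum_{\a=1}^3g(J_\a X,Y)J_\a\ .
\end{equation}

\begin{elem}\label{lemP}
The tensor $P$ is skew-symmetric in each pair of arguments and pair symmetric. Every $P_{X,Y}$ commutes with $\E$, and $R_{X,Y}\cdot W=P_{X,Y}\cdot W$.
\end{elem}

\begin{proof}
The symmetries are visible in \eqref{P}. Conjugation by $J_\a$ fixes $W_{X,Y}$ and permutes the four terms $J_\b X\wedge J_\b Y$, so it fixes $P_{X,Y}$ by \eqref{dec}. Finally, $J_\a\cdot W=0$ by \eqref{hk}.
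\end{proof}

For $I\in\Z_p$ and $T\in\K_p$, consider the quartic polynomial on $\T_pM$ given by
$$
f_T(X)=f^I_T(X):=T(X,IX,IX,X)\ .
$$
Clearly $f_T(IX)=f_T(X)$. By \eqref{hk} and the curvature symmetries, the four terms of its differential are equal, so
\begin{equation}\label{df}
(df_T)_X(Y)=4\,T(Y,IX,IX,X)\ .
\end{equation}
If $A$ is skew-symmetric and commutes with $\E_p$, then $AIX=IAX$ gives
\begin{equation}\label{act}
f_{A\cdot T}(X)=-(df_T)_X(AX)\ .
\end{equation}

A curvature tensor of K\"ahler type is determined by its holomorphic sectional curvature \cite[Ch.~IX, Prop.~7.1]{KN}, so $f_T=0$ only if $T=0$. Consequently
\begin{equation}\label{metric}
(T,T'):=\int_{\Z_p}\int_{B_p}f^I_T(X)\,f^I_{T'}(X)\,dX\,dI
\end{equation}
is a Euclidean metric on $\K$. It is parallel, because parallel transport preserves $g$ and $\E$.

\section{An integral formula}

The following identity holds at each point of any quaternion-K\"ahler manifold. As usual, $\nabla^*\nabla=-\nabla^2_{e_i,e_i}$.

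\begin{epr}\label{formula}
Fix $p\in M$ and $I\in\Z_p$. Let $f=f_W$, and let $G=G(X)$ be the Euclidean gradient of $f$ at $X\in\T_pM$. Then
$$
\int_{B_p}f\,f_{\nabla^*\nabla W}\,dX=-\frac12\int_{B_p}P(G,X,X,G)\,dX\ .
$$
\end{epr}

\begin{proof}
Put $u(X):=(\nabla^2_{e_i,X}W)(e_i,IX,IX,X)$. The covariant derivative of the second Bianchi identity gives
\begin{align*}
(\nabla^2_{e_i,e_i}W)(X,IX,IX,X)&=(\nabla^2_{e_i,X}W)(e_i,IX,IX,X)+(\nabla^2_{e_i,IX}W)(X,e_i,IX,X)\\
&=u(X)+u(IX)\ .
\end{align*}
Since $f$ and $dX$ are invariant under $X\mapsto IX$, it follows that
\begin{equation}\label{step1}
\int_{B_p}f\,f_{\nabla^*\nabla W}\,dX=-2\int_{B_p}fu\,dX\ .
\end{equation}
By \eqref{div} we have $(\nabla^2_{X,e_i}W)(e_i,\cdot,\cdot,\cdot)=0$. The Ricci identity and Lemma \ref{lemP} thus yield
\begin{equation}\label{u}
u(X)=(R_{e_i,X}\cdot W)(e_i,IX,IX,X)=(P_{e_i,X}\cdot W)(e_i,IX,IX,X)\ .
\end{equation}

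We claim that $u$ is a multiple of the divergence of the vector field $V(X):=P_{G,X}X$ on $\T_pM$. By the symmetries of $P$ and \eqref{act}, its components are
$$
g(V(X),e_i)=P(e_i,X,X,G)=df_X(P_{e_i,X}X)=-f_{P_{e_i,X}\cdot W}(X)\ .
$$
The endomorphism $P_{e_i,X}$ does not change when $X$ moves in the direction $e_i$, because $P_{e_i,e_i}=0$. So \eqref{df}, applied to the tensors $P_{e_i,X}\cdot W\in\K_p$, together with \eqref{u}, gives
$$
\dv V(X)=-4\,(P_{e_i,X}\cdot W)(e_i,IX,IX,X)=-4u(X)\ .
$$
Now $g(V(X),X)=0$, so $V$ is tangent to $\partial B_p$. By the divergence theorem,
$$
0=\int_{B_p}\dv(fV)\,dX=\int_{B_p}\big(P(G,X,X,G)-4fu\big)\,dX\ .
$$
Substituting this into \eqref{step1} finishes the proof.
\end{proof}

\section{Quaternionic sectional curvature}

\subsection{The main theorem}

We first recall the definition from \cite{MoSW}.

\begin{ede}\label{def}
The \emph{quaternionic sectional curvature} of the plane spanned by $X,Y\in\T_pM$ is
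$$
\kappa_\H(X,Y):=\kappa(X,Y)-\frac{\s}{8n(n+2)}\,\frac{\sum_{\a=1}^3g(J_\a X,Y)^2}{|X\wedge Y|^2}\ ,
$$
where $\kappa(X,Y)=R(X,Y,Y,X)/|X\wedge Y|^2$ is the sectional curvature.
\end{ede}

In \cite{MoSW} the sum is written as $|X|^2|\mathrm{pr}_{Q(X)}Y|^2$, where $Q(X)=\E_pX$. Since $\frac{\s}{8n(n+2)}=\frac\nu2$, comparison with \eqref{P} shows that
\begin{equation}\label{key}
\kappa_\H(X,Y)\,|X\wedge Y|^2=P(X,Y,Y,X)\ .
\end{equation}

\begin{ath}\label{main}
Let $(M^{4n},g,\E)$, $n\ge2$, be a compact positive quaternion-K\"ahler manifold with $\kappa_\H\ge0$. Then $M$ is isometric to a Wolf space.
\end{ath}

\begin{proof}
By \eqref{key}, $P(G,X,X,G)\ge0$ for all vectors $G,X$. Integrating Proposition \ref{formula} over $I\in\Z_p$, we get $(\nabla^*\nabla W,W)\le0$ at every point. As the metric \eqref{metric} is parallel and $M$ is compact,
$$
\int_M(\nabla_{e_i}W,\nabla_{e_i}W)=\int_M(\nabla^*\nabla W,W)\le0\ .
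$$
Hence $\nabla R=\nabla W=0$. A compact positive quaternion-K\"ahler manifold is simply connected \cite[Thm.~6.6]{S}, so $M$ is globally symmetric, that is, a Wolf space.
\end{proof}

\begin{ere}
The assumption $\s>0$ only serves to exclude flat manifolds. Indeed, \eqref{P} gives $P(X,e_i,e_i,X)=(n+\frac12)\nu|X|^2$. So $\kappa_\H\ge0$ forces $\nu\ge0$, and if $\nu=0$ it forces $\kappa=\kappa_\H=0$.
\end{ere}

\subsection{The curvature of Wolf spaces}

Formula \eqref{key} also gives the converse \cite[Cor.~4.3]{MoSW} directly. Let $\mathfrak g=\mathfrak k\oplus\mathfrak m$ be the Cartan decomposition of a Wolf space. Identify $\T_pM$ with $\mathfrak m$ and extend the metric to an invariant scalar product on $\mathfrak g$, so that $R(X,Y,U,Z)=\langle[X,Y],[Z,U]\rangle$.

\begin{epr}
Every Wolf space has $\kappa_\H\ge0$. More precisely,
$$
\kappa_\H(X,Y)\,|X\wedge Y|^2=\frac1{16}\,\Big|\sum_{\b=0}^3[J_\b X,J_\b Y]\Big|^2\ .
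$$
\end{epr}

\begin{proof}
The right hand side equals $\frac1{16}\sum_{\b,\gamma=0}^3R(J_\b X,J_\b Y,J_\gamma Y,J_\gamma X)$. For $\a=1,2,3$ we have $\sum_{\b=0}^3g(J_\a J_\b X,J_\b Y)=0$, since $J_\a$ commutes with two of the $J_\b$ and anticommutes with the other two. By \eqref{P} we may therefore replace $R$ by $P$ in the double sum. By Lemma \ref{lemP}, each of the sixteen terms then equals $P(X,Y,Y,X)$, and \eqref{key} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D.~V.~Alekseevskii, \emph{Riemannian spaces with exceptional holonomy groups}, Funct. Anal. Appl. \textbf{2} (1968), 97--105.

\bibitem{BM} R.~G.~Bettiol, R.~A.~E.~Mendes, \emph{Sectional curvature and Weitzenb\"ock formulae}, arXiv:1708.09033.

\bibitem{BS} S.~Brendle, U.~Semmelmann, \emph{Quaternionic-K\"ahler manifolds with nonnegative sectional curvature}, arXiv:2506.22181.

\bibitem{G} A.~Gray, \emph{Compact K\"ahler manifolds with nonnegative sectional curvature}, Invent. Math. \textbf{41} (1977), 33--43.

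\bibitem{HMS} K.~Heil, A.~Moroianu, U.~Semmelmann, \emph{Killing and conformal Killing tensors}, J. Geom. Phys. \textbf{106} (2016), 383--400.

\bibitem{HLW} Z.~Hu, K.~Liu, X.~Wan, \emph{Transverse rational curves and the LeBrun--Salamon conjecture}, arXiv:2610.10410.

\bibitem{KN} S.~Kobayashi, K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~II, Interscience, New York, 1969.

\bibitem{LP} X.~Li, P.~Petersen, \emph{Tachibana's theorem revisited}, arXiv:2609.36226.

\bibitem{MaSW} O.~Macia, U.~Semmelmann, G.~Weingart, \emph{On quaternionic bisectional curvature}, arXiv:2308.09173.

\bibitem{MoSW} A.~Moroianu, U.~Semmelmann, G.~Weingart, \emph{Quaternion-K\"ahler manifolds with non-negative quaternionic sectional curvature}, arXiv:2412.00385.

\bibitem{O} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon conjecture}, preprint (2026), github.com/openai/math.

\bibitem{PW} P.~Petersen, M.~Wink, \emph{Tachibana-type theorems and special holonomy}, Ann. Global Anal. Geom. \textbf{61} (2022), 847--868.

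\bibitem{S} S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. \textbf{67} (1982), 143--171.

\bibitem{W} J.~A.~Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. \textbf{14} (1965), 1033--1047.

\bibitem{Y} Y.-G.~Ye, \emph{The singular LeBrun transform: complex conformal and contact geometry}, arXiv:2611.21010.

\end{thebibliography}

\end{document}
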